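# The Iwasawa algebra of the pro-$p$ Iwahori subgroup by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p>n+1$, Ray gave a presentation of the Iwasawa algebra of the pro-$p$ Iwahori subgroup of $SL_n(\mathbb Z_p)$, and deduced one for $GL_n(\mathbb Z_p)$. We give a short, self-contained proof which uses no $p$-valuations, ordered bases or graded algebras. One of the relations can be read as saying that two elements are conjugate, and this suffices to perform Gaussian elimination using the relations alone. The proof works for every odd prime.

## 1. The theorem

Let $p$ be an odd prime, $q=1+p$, and $n\ge2$. Let $G$ be the pro-$p$ group of matrices in $SL_n(\mathbb Z_p)$ that are upper unipotent modulo $p$. Its Iwasawa algebra is
$$\Lambda(G)=\varprojlim_{r,H}\,(\mathbb Z/p^r)[G/H],$$
where $H$ runs over the open normal subgroups of $G$.

Let $\mathcal A$ be the $\mathbb Z_p$-algebra of non-commutative power series in variables $X_{ij}$ ($1\le i,j\le n$, $i\ne j$) and $W_k$ ($1\le k<n$). Give it the $\mathfrak m$-adic topology, where $\mathfrak m$ is the ideal generated by $p$ and the variables. The rings $\mathcal A/\mathfrak m^r$ are finite of $p$-power order, so $1+\mathfrak m$ is a pro-$p$ group. Hence the elements
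$$x_{ij}=1+X_{ij},\qquad h_k=1+W_k$$
can be raised to exponents in $\mathbb Z_p$.

Put $c_{ij}=1$ if $i<j$, and $c_{ij}=p$ if $i>j$. Let $\mathcal R$ be the closed two-sided ideal of $\mathcal A$ generated by the relations

$$
\begin{array}{lll}
(\mathrm R1)& h_kh_l=h_lh_k,&\\[3pt]
(\mathrm R2)& h_kx_{ij}=x_{ij}^{\,q^{e}}\,h_k,& e=\delta_{ik}-\delta_{i,k+1}-\delta_{jk}+\delta_{j,k+1},\\[3pt]
(\mathrm R3)& x_{ij}x_{kl}=x_{kl}x_{ij},& j\ne k,\ l\ne i,\\[3pt]
(\mathrm R4)& x_{ij}x_{jl}=x_{il}^{\,c_{ij}c_{jl}/c_{il}}\,x_{jl}x_{ij},& i,j,l\text{ distinct},\\[3pt]
(\mathrm R5)& x_{ij}x_{ji}=x_{ji}^{1/q}\,h_i\cdots h_{j-1}\,x_{ij}^{1/q},& i<j.
\end{array}
$$

The exponent in (R4) is always $1$ or $p$. These are the fifteen families of relations of [Ray, §3.2], written uniformly; the dictionary is in §5.1.

The relations hold in $G$ after the substitution
$$
x_{ij}\mapsto 1+c_{ij}E_{ij},\qquad h_k\mapsto\operatorname{diag}(1,\dots,1,q,q^{-1},1,\dots,1),\tag{1}
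$$
where $q$ is in position $k$. Indeed, (R1)–(R4) follow from $E_{ij}E_{kl}=\delta_{jk}E_{il}$, and (R5) is the identity
$$
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\p&1\end{pmatrix}
=\begin{pmatrix}1&0\\p/q&1\end{pmatrix}\begin{pmatrix}q&0\\0&1/q\end{pmatrix}\begin{pmatrix}1&1/q\\0&1\end{pmatrix}.
$$

**Theorem.** *For every odd prime $p$ and every $n\ge2$, the substitution (1) induces an isomorphism of topological $\mathbb Z_p$-algebras*
$$\mathcal A/\mathcal R\ \xrightarrow{\ \sim\ }\ \Lambda(G).$$

### Previous work

Clozel found a presentation of this kind for the first congruence subgroup of $SL_2(\mathbb Z_p)$ [Cl1], and then for the pro-$p$ Iwahori subgroup with $n=2$ [Cl2]. For $p>n+1$, the Theorem is the main result of Ray [Ray]. The simplest earlier proof that I know is that of Lahiri and Ray [LR]. They streamline Ray's argument and extend it to split reductive groups, for $p-1$ greater than the Coxeter number. Under the same restriction on $p$, Ariaz et al. [A+] determine the associated graded algebra modulo $p$, also over unramified extensions of $\mathbb Q_p$.

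The proofs in [Ray] and [LR] have five steps.

1. Construct a $p$-valuation and an ordered basis of $G$. (In [LR] these are imported from [LS].)
2. Use Lazard's theory [La] to find the dimensions of the graded pieces of $\Lambda(G)/p$.
3. Expand each relation modulo $p$ and a weighted filtration.
4. Straighten monomials by counting inversions for a suitable order on the roots, and compare dimensions.
5. Lift from the graded algebra to $\Lambda(G)/p$, and then to $\Lambda(G)$.

### What is new

The proof below needs none of these steps. It also removes the hypothesis $p>n+1$, which to my knowledge has not been done before. When $p\le n+1$, the group $G$ has no $p$-valuation at all (§5.3). Finally, the proof uses (R5) only for $j=i+1$, so the other cases of (R5) are redundant.

Two ingredients are classical, and we prove what we need of them. One is the passage between presentations of a pro-$p$ group and of its completed group algebra (see [Ko, Ch. 7]). The other is the method of proving a normal form by showing that it is stable under multiplication by generators, as in [St, §6] and [Mi, §9].

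In those classical arguments the relations are available for all values of the parameters. Here (R5) exchanges just one pair of elements of two opposite root groups. The new observation is that this single relation can be put in the form (2) below, and can then be raised to arbitrary powers.

### Conventions

We write $\langle S\rangle$ for the *closed* subgroup generated by $S$. A product of finitely many closed subsets of a pro-$p$ group is compact, hence closed. We use three elementary facts.

**(a)** Since $p$ is odd, $a\mapsto q^a$ is a homeomorphism $\mathbb Z_p\to1+p\mathbb Z_p$. In particular, the integers $(q^s-1)/p$ with $s=1,2,\dots$ are dense in $\mathbb Z_p$.

**(b)** A closed submonoid of a pro-$p$ group is a subgroup, because $g^{-1}=\lim_r g^{p^r-1}$. So if left multiplication by each element of $S$ maps a closed set into itself, the same is true for each element of $\langle S\rangle$. The same holds for conjugation.

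**(c)** The augmentation ideal of the group algebra of a finite $p$-group over $\mathbb F_p$ is nilpotent.

## 2. Gaussian elimination from the relations

In §§2–3, let $\Gamma$ be any pro-$p$ group topologically generated by elements $x_{ij},h_k$ that satisfy (R1)–(R4), and (R5) for $j=i+1$. Put
$$
\Gamma_k=\langle h_1,\dots,h_{n-1},\ x_{ij}\ (i,j\ge k)\rangle,\qquad
N_k^-=\langle x_{ik}\ (i>k)\rangle,\qquad
N_k^+=\langle x_{kj}\ (j>k)\rangle .
$$
Thus $\Gamma_1=\Gamma$ and $\Gamma_n=\langle h_1,\dots,h_{n-1}\rangle$. The groups $\Gamma_n$ and $N_k^\pm$ are abelian, by (R1) and (R3).

**Lemma.** *For $1\le k<n$ we have $\Gamma_k=N_k^-\,\Gamma_{k+1}\,N_k^+$.*

*Proof.* Write $M=\Gamma_{k+1}$ and $N^\pm=N_k^\pm$. For $i,j>k$, relation (R3) says that $x_{ij}$ commutes with all the generators of $N^-$ and $N^+$ other than $x_{jk}$ and $x_{ki}$. For these two, (R4) gives
$$
x_{ij}x_{jk}x_{ij}^{-1}\in\langle x_{ik}\rangle x_{jk},\qquad
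x_{ij}x_{ki}x_{ij}^{-1}\in\langle x_{kj}\rangle x_{ki}.
$$
Together with (R2) and (b), this shows that $M$ normalises $N^-$ and $N^+$. So $P=N^-M$ and $Q=MN^+$ are closed subgroups of $\Gamma_k$, and we must prove that $\Gamma_k=PQ$.

Put
$$u=x_{k+1,k}\in N^-,\qquad v=x_{k,k+1}\in N^+,\qquad t=h_k^{1/2}\in M.$$
For $j>k+1$, (R4) expresses $x_{kj}$ as the commutator of $v$ and $x_{k+1,j}\in M$. Hence $\Gamma_k=\langle P,v\rangle$. The closed set $PQ$ contains $1$ and is stable under left multiplication by $P$. By (b), it is therefore enough to prove that $vPQ\subseteq PQ$.

By (R2), we have $h_k^auh_k^{-a}=u^{q^{-2a}}$ and $h_k^avh_k^{-a}=v^{q^{2a}}$ for integers $a\ge0$, and so by continuity for all $a\in\mathbb Z_p$. In particular,
$$tut^{-1}=u^{1/q},\qquad t^{-1}ut=u^q,\qquad t^{-1}vt=v^{1/q}.$$
Relation (R5) now reads $vu=(tut^{-1})\,t^2\,(t^{-1}vt)=tuvt$, that is,
$$
\boxed{\,v\,(ut^{-1})\,v^{-1}=tu\,}\tag{2}
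$$

Consider the closed subgroup
$$K=\{g\in P:\ vgv^{-1}\in P\}.$$
By (2), it contains $ut^{-1}$. So for every $s\ge1$, the closed set $KM$ contains
$$
(ut^{-1})^s\,t^s=u^{1+q+\dots+q^{s-1}}=u^{(q^s-1)/p}.
$$
By (a), it follows that $\langle u\rangle\subseteq KM$.

The other generators $x_{ik}$ ($i>k+1$) of $N^-$ lie in $K$, since (R4) gives $vx_{ik}v^{-1}=x_{i,k+1}^{-1}x_{ik}\in P$. As $N^-$ is abelian, we get $N^-\subseteq K\langle u\rangle\subseteq KM$, and hence $P=KM$. Since $M\subseteq Q$, $vK\subseteq Pv$ and $v\in Q$, we conclude that
$$
vPQ=vKQ\subseteq PvQ=PQ.\qquad\blacksquare
$$

## 3. The relations present the group

**Proposition.** *A continuous homomorphism $\pi:\Gamma\to G$ given on the generators by (1) is an isomorphism of topological groups.*

*Proof.* By compactness, it suffices to show that $\pi$ is bijective.

*The diagonal.* Every element of $\Gamma_n$ has the form $h_1^{a_1}\cdots h_{n-1}^{a_{n-1}}$ with $a_k\in\mathbb Z_p$. Its image is
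$$\operatorname{diag}(q^{a_1},q^{a_2-a_1},\dots,q^{-a_{n-1}}).$$
By (a), $\pi$ maps $\Gamma_n$ bijectively onto the group of diagonal matrices in $G$.

*Surjectivity.* The image of $\pi$ contains $1+ac_{ij}E_{ij}$ for all $i\neq j$ and $a\in\mathbb Z_p$. A matrix in $G$ has units on the diagonal and multiples of $p$ below it. So row operations by these elementary matrices reduce it to a diagonal matrix in $G$: first clear the entries below the diagonal, then those above. That diagonal matrix is also in the image.

*Injectivity.* Let $g\in\Gamma_k\cap\ker\pi$ with $k<n$. By the Lemma,
$$
g=\Big(\prod_{i>k}x_{ik}^{a_i}\Big)\,m\,\Big(\prod_{j>k}x_{kj}^{b_j}\Big)
\qquad\text{with } m\in\Gamma_{k+1},\ a_i,b_j\in\mathbb Z_p .
$$
Applying $\pi$ gives
$$
1=\Big(1+\sum_{i>k}pa_iE_{ik}\Big)\,\pi(m)\,\Big(1+\sum_{j>k}b_jE_{kj}\Big).
$$
Since $m\in\Gamma_{k+1}$, the only non-zero entry of $\pi(m)$ in row $k$ or column $k$ is a unit $\lambda$ in position $(k,k)$. For $i,j>k$, the right side therefore has $(i,k)$ entry $pa_i\lambda$ and $(k,j)$ entry $\lambda b_j$. So all $a_i$ and $b_j$ vanish, and $g=m\in\Gamma_{k+1}$.

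By induction, $\ker\pi\subseteq\Gamma_n$, and $\pi$ is injective on $\Gamma_n$. $\blacksquare$

## 4. Proof of the Theorem

By (c), the ideal of $(\mathbb Z/p^r)[G/H]$ generated by $p$ and the elements $g-1$ is nilpotent. So power series can be evaluated at such elements, and (1) defines a continuous homomorphism $\mathcal A\to\Lambda(G)$. By continuity it respects $p$-adic powers. As the relations hold in $G$, it induces a continuous homomorphism
$$\varphi:\ \mathcal B=\mathcal A/\mathcal R\longrightarrow\Lambda(G).$$

Since $\mathcal R$ is closed, $\mathcal B$ is the inverse limit of the finite rings $\mathcal B_r=\mathcal A/(\mathcal R+\mathfrak m^r)$. Let $\Gamma\subseteq\mathcal B^\times$ be the closed subgroup generated by the $x_{ij}$ and $h_k$. It lies in the image of $1+\mathfrak m$, so it is a pro-$p$ group, and its generators satisfy the relations. As $G$ is a closed subgroup of $\Lambda(G)^\times$, the map $\varphi$ restricts to a continuous homomorphism $\Gamma\to G$. By the Proposition, this restriction has a continuous inverse $\sigma:G\to\Gamma\subseteq\mathcal B^\times$.

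For each $r$, the composite $G\to\mathcal B_r^\times$ has an open kernel $H_r$, so it extends linearly to a ring homomorphism $(\mathbb Z/p^r)[G/H_r]\to\mathcal B_r$. In the limit we obtain a continuous $\mathbb Z_p$-algebra homomorphism $\psi:\Lambda(G)\to\mathcal B$ extending $\sigma$.

Now $\psi\varphi$ is the identity on $\Gamma$, and $\varphi\psi$ is the identity on $G$. The $\mathbb Z_p$-span of $\Gamma$ contains all polynomials in the variables, so it is dense in $\mathcal B$. The $\mathbb Z_p$-span of $G$ is dense in $\Lambda(G)$. Hence $\varphi$ and $\psi$ are mutually inverse. $\blacksquare$

## 5. Complements

### 5.1. Dictionary with Ray's relations

In [Ray], our $X_{ij}$ is called $V_{(i,j)}$ if $i<j$ and $U_{(i,j)}$ if $i>j$, and our $W_k$ is $W_{(k,k+1)}$. The integer $e$ in (R2) is the Cartan integer $\langle(i,j),(k,k+1)\rangle$. Number the relations of [Ray, §3.2] from 1 to 15, in the order in which they are listed.

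| Here | In [Ray] |
|---|---|
| (R1) | 12 |
| (R2) | 1, 2 |
| (R3) | 3, 9, 13 |
| (R4), $i<l<j$ | 4 |
| (R4), $l<i<j$ | 5 |
| (R4), $j<i<l$ | 6 |
| (R4), $j<l<i$ | 7 |
| (R4), $l<j<i$ | 10, 11 |
| (R4), $i<j<l$ | 14, 15 |
| (R5) | 8 |

In relations 6, 7 and 11, the power of $x_{il}$ is written on the other side of the equation. This multiplies the relation by a unit, so the ideal $\mathcal R$ is the same.

### 5.2. Coefficients in $\mathbb F_p$, and the group $GL_n$

Reducing the Theorem modulo $p$ gives $\mathcal A/(\mathcal R+p\mathcal A)\cong\Lambda(G)\otimes_{\mathbb Z_p}\mathbb F_p$. This is Ray's presentation with finite coefficients.

Now let $G'$ be the pro-$p$ Iwahori subgroup of $GL_n(\mathbb Z_p)$. Choose integers $d_1,\dots,d_n$ whose sum $d$ is prime to $p$. Let $\mathcal A'$ be the power series algebra with one further variable $Z$, and put $z=1+Z$. Let $\mathcal R'$ be the closed two-sided ideal generated by (R1)–(R5) and
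$$zh_k=h_kz,\qquad zx_{ij}=x_{ij}^{\,q^{d_i-d_j}}z .$$

**Corollary.** *For every odd $p$, the substitution (1) together with $z\mapsto\operatorname{diag}(q^{d_1},\dots,q^{d_n})$ induces a topological isomorphism $\mathcal A'/\mathcal R'\cong\Lambda(G')$.*

*Proof.* The new relations hold in $G'$. Add $z$ to the generators of each $\Gamma_k$. It normalises $N_k^\pm$, so the proof of the Lemma is unchanged.

In the Proposition, only the diagonal step changes. The image of $z^ah_1^{a_1}\cdots h_{n-1}^{a_{n-1}}$ has determinant $q^{ad}$, and $a\mapsto q^{ad}$ is a bijection $\mathbb Z_p\to1+p\mathbb Z_p$. So each diagonal matrix in $G'$ arises from exactly one tuple $(a,a_1,\dots,a_{n-1})$, and $\Gamma_n$ maps bijectively onto the diagonal subgroup of $G'$. The rest of §§3–4 applies word for word. $\blacksquare$

If $p\nmid n$, and in particular if $p>n+1$, we may take all $d_i=1$. The new relations then say that $Z$ is central, and we recover Ray's presentation for $GL_n$. The choice $(d_i)=(1,0,\dots,0)$ works for all $n$.

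### 5.3. Small primes

Suppose that $p$ is odd and $p\le n+1$. Then $SL_n(\mathbb Z_p)$ contains an element of order $p$: take the companion matrix of the $p$-th cyclotomic polynomial and add an identity block. So its Sylow pro-$p$ subgroup $G$ has torsion, and admits no $p$-valuation. The first step of the earlier proofs is therefore impossible in this range.

The Theorem does not extend as it stands to $p=2$. Take $n=p=2$, and write $u=x_{21}$, $v=x_{12}$, $h=h_1$. The relations are
$$hu=u^{1/9}h,\qquad hv=v^9h,\qquad vu=u^{1/3}hv^{1/3}.$$
They hold in a cyclic group $\langle\zeta\rangle$ of order $8$, with $u=1$, $v=\zeta$ and $h=\zeta^{-2}$. The resulting homomorphism $\mathcal A/\mathcal R\to\mathbb F_2[\langle\zeta\rangle]$ shows that $(vu^{-1})^4\ne1$ in $\mathcal A/\mathcal R$. But (1) sends $vu^{-1}$ to $\left(\begin{smallmatrix}-1&1\\-2&1\end{smallmatrix}\right)$, which has order $4$. So $\varphi$ is not injective.
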